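\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\Sg}{\Sigma}
\newcommand{\G}{\Gamma}
\newcommand{\Omg}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathsf{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wt}{\widetilde}

\title[Trace Hardy inequality for a cut via loops]{Trace Hardy inequality for the Euclidean space with a cut: a proof by integration along loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the trace Hardy inequality of Dauge, Jex and Lotoreichik for a bounded Lipschitz cut $\Sg\subset\dR^d$, $d\ge2$. The jump of a function at a point of $\Sg$ is bounded by the integral of its gradient along any loop that crosses the cut only at that point. The inequality follows by averaging over two families of such loops. Fractional Sobolev spaces, Poincar\'e inequalities and compact embeddings are not needed, and the constant is explicit. The argument also applies to unbounded cuts lying on a Lipschitz graph.
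\end{abstract}
\maketitle

\section{Introduction}

For $d\ge3$, Hardy's inequality bounds $\int_{\dR^d}|x|^{-2}|u|^2\dd x$ by a multiple of the Dirichlet integral of $u$; see \cite[\S5.3]{D95}. Its counterpart for traces on the boundary of a half-space is Kato's inequality
\[
 \int_{\dR^d_+}|\nabla u|^2\dd x\ge c_d\int_{\partial\dR^d_+}\frac{|u|^2}{|x'|}\dd x',
 \qquad\forall\,u\in H^1(\dR^d_+),
\]
of which many variants are known, \emph{e.g.} \cite{FMT13,N11}.

Dauge, Jex and Lotoreichik \cite[Thm.~2.2]{DJL21} found an inequality of this kind for the space $\dR^d$, $d\ge2$, cut along a bounded non-closed hypersurface $\Sg$. It controls the jump of $u$ across $\Sg$, with a weight that for regular cuts blows up at $\partial\Sg$. They applied it to the heat flow around an insulator and to weakly coupled $\delta'$-interactions.

The proof in \cite{DJL21}, which is the only one we know of, rests on two substantial tools. The first is the trace theorem from $H^1$ to $H^{1/2}$ on Lipschitz domains. It bounds the weighted norm of the jump by the full $H^1$-norm on $\Omg\sm\ov\Sg$, where $\Omg$ is an auxiliary bounded domain. The second, which removes the $L^2$-term, is the spectral gap of the Neumann Laplacian on $\Omg\sm\ov\Sg$. Behind it lies a compact embedding theorem for this non-Lipschitz domain.

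The proof given here quotes neither tool. It uses the fundamental theorem of calculus along loops that cross the cut once, followed by Minkowski's inequality. Small rectangular loops around the edge of the cut account for the singular part of the weight. Translates of one fixed loop account for the bounded part, and such a loop exists because $\dR^d\sm\ov\Sg$ is connected. The $L^2$-norm of $u$ never enters the estimates, so it does not have to be removed.

The ingredients have the following precedents. Jex and Lotoreichik \cite{JL16} used a one-dimensional inequality on loops for planar curves that meet each circle about an endpoint at most once. Averaging over a family of curves is the classical length--area method; \emph{cf.}~\cite{F57}. Our computation for the small loops, given in full below, adapts the usual one behind Gagliardo's half-space inequality \cite{G57}, in which two boundary points are joined at a height comparable to their distance; see also \cite{LT19,VS25}. The pointwise lower bound on the weight is obtained as in \cite{DJL21}. What we add is that this computation, made on the jump in a single chart, needs only the translates of one loop to give the whole inequality.

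\subsection*{Organization of the paper}
The theorem is stated in Section~\ref{sec:main}. Section~\ref{sec:Sobolev} recalls the Sobolev space and gives the estimate along one loop. The theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:gen} records two extensions that come from the same proof.

\section{Geometric setting and the main result}\label{sec:main}

Our assumptions are those of \cite[Hyp.~2.1]{DJL21}.

\begin{hyp}\label{hyp}
The set $\G$ is the boundary of a bounded Lipschitz domain $\Omg_+\subset\dR^d$, $d\ge2$. The cut $\Sg$ is relatively open in $\G$, and $\dR^d\sm\ov\Sg$ is connected.
\end{hyp}

Put $\Omg_-:=\dR^d\sm\ov{\Omg_+}$ and $\partial\Sg:=\ov\Sg\sm\Sg$. We write $\sigma$ for the surface measure on $\G$, $\cB_R(y)$ for open balls in $\dR^d$, and $\|\cdot\|$ for the $L^2$-norm on $\dR^d$. The Euclidean and geodesic distances from $x\in\Sg$ to $\partial\Sg$ are denoted by $\wt\rho_\Sg(x)$ and $\rho_\Sg(x)$, so that $\wt\rho_\Sg\le\rho_\Sg$. A set $F\subset\G$ is a \emph{$(d-1)$-set} if, for some $c_\pm,R_\star>0$,
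\begin{equation}\label{eq:dset}
 c_-R^{d-1}\le\sigma(\cB_R(y)\cap F)\le c_+R^{d-1},\qquad y\in F,\quad 0<R<R_\star.
\end{equation}
The space $H^1(\dR^d\sm\ov\Sg)$ and the jump $[u]_\Sg$ are defined in Section~\ref{sec:Sobolev}.

\begin{thm}[{\cite[Thm.~2.2]{DJL21}}]\label{thm:main}
Assume Hypothesis~\ref{hyp} and set
\[
 w(x):=\int_{\G\sm\ov\Sg}\frac{\dd\sigma(y)}{|x-y|^d},\qquad x\in\Sg.
\]
\begin{enumerate}
\item[(i)] There is a constant $C>0$ such that
\begin{equation}\label{eq:main}
 \int_{\dR^d}|\nabla u|^2\dd x\ge C\int_\Sg w\,|[u]_\Sg|^2\dd\sigma,
 \qquad\forall\,u\in H^1(\dR^d\sm\ov\Sg).
\end{equation}
\item[(ii)] If $\G\sm\Sg$ is a $(d-1)$-set, there is a constant $c>0$ such that
\begin{equation}\label{eq:weight}
 \int_{\G\sm\Sg}\frac{\dd\sigma(y)}{|x-y|^d}\ge\frac{c}{\wt\rho_\Sg(x)}\ge\frac{c}{\rho_\Sg(x)},
 \qquad\forall\,x\in\Sg.
\end{equation}
Thus $w\ge c\wt\rho_\Sg^{\,-1}\ge c\rho_\Sg^{-1}$ when $\sigma(\partial\Sg)=0$.
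\end{enumerate}
\end{thm}

\begin{remark}
In \cite{DJL21} the bound on $w$ is stated without the condition $\sigma(\partial\Sg)=0$. The argument there proves \eqref{eq:weight} and identifies its left-hand side with $w(x)$, so it uses this condition tacitly. The condition holds, for instance, if $\partial\Sg$ is Lipschitz. The next example, which plays no role in the proof, shows that it cannot be dropped.
\end{remark}

\begin{example}
Let $K\subset[0,1]$ be the Smith--Volterra--Cantor set, of measure $\frac12$. Each interval of the $n$-th generation in its construction has length at most $2^{-n}$ and meets $K$ in measure $2^{-n-1}$. Hence $|K\cap(s-R,s+R)|\ge R/4$ for $s\in K$ and $0<R\le1$.

Take the cube $\Omg_+=(-1,2)^{d-1}\times(0,3)$, and let $\Sg$ be its open bottom face with $E:=K^{d-1}\times\{0\}$ removed. Since $K$ is closed and nowhere dense, $\ov\Sg$ is the closed bottom face, Hypothesis~\ref{hyp} holds, and $E\subset\partial\Sg$. The set $\G\sm\Sg$ consists of $E$ and the other closed faces, so it is a $(d-1)$-set. As $x\in\Sg$ approaches $E$, we have $\wt\rho_\Sg(x)\to0$. However, $w(x)$ stays bounded, because $\operatorname{dist}(E,\G\sm\ov\Sg)=1$.
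\end{example}

\section{The Sobolev space and loops through the cut}\label{sec:Sobolev}

Let $\cC$ be the set of pairs $u=u_+\oplus u_-$ such that $u_\pm$ is the restriction to $\ov{\Omg_\pm}$ of a function in $C_0^\infty(\dR^d)$, and $u_+=u_-$ on $\G\sm\ov\Sg$. As in \cite[Def.~3.1]{DJL21}, the space $H^1(\dR^d\sm\ov\Sg)$ is the closure of $\cC$ in $H^1(\Omg_+)\oplus H^1(\Omg_-)$, and $\nabla u:=\nabla u_+\oplus\nabla u_-$. The jump is $[u]_\Sg:=(u_+-u_-)|_\Sg$ for $u\in\cC$, and it is extended by continuity as a map into $L^2(\Sg)$.

Fix $u\in\cC$ and a common Lipschitz constant $M$ of $u_+$ and $u_-$. Then $u$ is a well-defined function on $\dR^d\sm\ov\Sg$. It is $M$-Lipschitz on each ball disjoint from $\ov\Sg$, because a segment from $\Omg_+$ to $\Omg_-$ in such a ball contains a point of $\G\sm\ov\Sg$. Put
\[
 g:=|\nabla u|\ \text{ on }\dR^d\sm\G,\qquad g:=M\ \text{ on }\G.
\]
Since $\G$ has Lebesgue measure zero, $\|g\|=\|\nabla u\|$.

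A \emph{loop at $x\in\Sg$} is a Lipschitz curve $\gamma\colon[0,T]\to\dR^d$ that leaves $x$ into $\Omg_+$, returns to $x$ from $\Omg_-$, and avoids $\ov\Sg$ on $(0,T)$. For such a curve, $u\circ\gamma$ is locally Lipschitz on $(0,T)$, satisfies $|(u\circ\gamma)'|\le g(\gamma)|\gamma'|$ almost everywhere, and tends to $u_+(x)$ and $u_-(x)$ at the two ends. Therefore
\begin{equation}\label{eq:loop}
 |[u]_\Sg(x)|\le\int_0^T g(\gamma(q))\,|\gamma'(q)|\dd q.
\end{equation}
We shall average \eqref{eq:loop} by means of Minkowski's integral inequality
\[
 \Big\|\int F(\cdot,q)\dd q\Big\|_{L^2(\mu)}\le\int\|F(\cdot,q)\|_{L^2(\mu)}\dd q,
\]
which holds for measurable $F\ge0$ and $\sigma$-finite measures.

\section{Proof of the inequality for a bounded cut}\label{sec:proof}

Fix $p\in\ov\Sg$. Since $\Omg_+$ is Lipschitz, we can choose Cartesian coordinates with origin $p$ and last basis vector $e$, a ball $B=\{a\in\dR^{d-1}\colon|a|<r\}$, and a Lipschitz function $\varphi$ on $B$ with $\varphi(0)=0$, such that $X(a):=(a,\varphi(a))$ satisfies
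\begin{equation}\label{eq:chart}
 X(a)\in\G,\qquad X(a)\pm te\in\Omg_\pm,\qquad a\in B,\quad0<t<2r.
\end{equation}
The set $V:=X(B)$ is open in $\G$. With $L:=(1+\|\nabla\varphi\|_\infty^2)^{1/2}$ we have
\begin{equation}\label{eq:bilip}
 |a-b|\le|X(a)-X(b)|\le L|a-b|,\qquad \dd\sigma\le L\dd a.
\end{equation}
By Fubini's theorem, the shear $(a,t)\mapsto X(a)+te$ preserves Lebesgue measure.

\begin{lem}\label{lem}
Let $\omega$ be the measure of the unit sphere of $\dR^{d-1}$, with $\omega=2$ for $d=2$.
\begin{enumerate}
\item[(i)] For all $u\in\cC$,
\[
 \int_{\Sg\cap V}\int_{V\sm\ov\Sg}\frac{|[u]_\Sg(x)|^2}{|x-y|^d}\dd\sigma(y)\dd\sigma(x)
 \le100\,\omega L^4\|\nabla u\|^2.
\]
\item[(ii)] There are $\eps\in(0,r)$ and $\ell>0$ such that, with $W:=X(\{|a|<\eps\})$, for all $u\in\cC$,
\[
 \int_{\Sg\cap W}|[u]_\Sg|^2\dd\sigma\le\frac{L\ell^2}{\eps}\|\nabla u\|^2.
\]
\end{enumerate}
\end{lem}

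\begin{proof}
Write $A:=X^{-1}(\Sg)$, $A':=X^{-1}(\G\sm\ov\Sg)$ and $f:=[u]_\Sg\circ X$.

\smallskip\noindent
(i) \emph{Small loops.} Let $Q$ be the boundary of the rectangle $[0,1]\times[-1,1]$, with arc length $\dd q$, traversed from $(0,0)$ upwards. For $(a,b)\in A\times A'$ put
\[
 \gamma_{a,b}(q):=X\big(a+s(b-a)\big)+t|b-a|\,e,\qquad q=(s,t)\in Q.
\]
By \eqref{eq:chart}, this curve meets $\G$ only at $X(a)$ and at $X(b)\notin\ov\Sg$. It is thus a loop at $X(a)$, and its speed is at most $L|b-a|$. So \eqref{eq:loop} gives
\begin{equation}\label{eq:small}
 \frac{|f(a)|}{|b-a|}\le L\int_Q g(\gamma_{a,b}(q))\dd q.
\end{equation}
Equip $A\times A'$ with the measure $\dd\mu=|b-a|^{2-d}\dd a\dd b$, and fix $q=(s,t)$ with $t\ne0$. The substitution $z=a+s(b-a)\in B$, $h=b-a$ has Jacobian $1$. Passing to polar coordinates in $h$, with $\tau=|h|$, and using the shear, we get
\[
 \int g(\gamma_{a,b}(q))^2\dd\mu
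 \le\omega\int_B\int_0^\infty g\big(X(z)+t\tau e\big)^2\dd\tau\dd z
 \le\frac{\omega}{|t|}\|g\|^2.
\]
Minkowski's inequality, applied to \eqref{eq:small}, now yields
\[
 \bigg(\int_A\int_{A'}\frac{|f(a)|^2}{|b-a|^d}\dd b\dd a\bigg)^{1/2}
 \le L\sqrt\omega\,\|g\|\int_Q\frac{\dd q}{\sqrt{|t|}}=10L\sqrt\omega\,\|g\|.
\]
Squaring and using \eqref{eq:bilip} proves (i).

\smallskip\noindent
(ii) \emph{Translates of one loop.} The open set $\dR^d\sm\ov\Sg$ is connected, so it contains a polygonal path $P$ from $re$ to $-re$. Close $P$ up by the segment $S=[-re,re]$, and let $\gamma\colon[0,\ell]\to\dR^d$ parametrize the resulting closed curve by arc length. Set
\[
 \eps:=\frac{\min\{r,\operatorname{dist}(P,\ov\Sg)\}}{2L},\qquad A_\eps:=\{a\in A\colon|a|<\eps\}.
\]
For $a\in A_\eps$ and $0<t<\eps$, translate $\gamma$ by $v:=X(a)+te$. Since $|v|<2L\eps$, the path $P+v$ avoids $\ov\Sg$. By \eqref{eq:chart}, the segment $S+v$ passes from $\Omg_-$ to $\Omg_+$ and meets $\G$ only at $X(a)$. Hence $\gamma+v$, started at $X(a)$, is a loop at this point, and \eqref{eq:loop} gives
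\[
 |f(a)|\le\int_0^\ell g\big(\gamma(q)+X(a)+te\big)\dd q.
\]
The shear preserves measure, so for each $q$ the integrand has norm at most $\|g\|$ in $L^2(A_\eps\times(0,\eps))$. By Minkowski's inequality, $\sqrt\eps\,\|f\|_{L^2(A_\eps)}\le\ell\|g\|$. Together with \eqref{eq:bilip}, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Since $\ov W$ is a compact subset of $V$, there is $\eta>0$ such that $|x-y|\ge\eta$ for $x\in W$ and $y\in\G\sm V$. Thus
\[
 w(x)\le\int_{V\sm\ov\Sg}\frac{\dd\sigma(y)}{|x-y|^d}+\frac{\sigma(\G)}{\eta^d},
 \qquad x\in\Sg\cap W.
\]
For $u\in\cC$, Lemma~\ref{lem} therefore gives
\[
 \int_{\Sg\cap W}w\,|[u]_\Sg|^2\dd\sigma
 \le\Big(100\,\omega L^4+\frac{\sigma(\G)L\ell^2}{\eta^d\eps}\Big)\|\nabla u\|^2.
\]
Finitely many of the neighbourhoods $W$ cover $\ov\Sg$. Adding their contributions, we obtain \eqref{eq:main} on $\cC$, with $C^{-1}$ equal to the sum of the brackets. A general $u\in H^1(\dR^d\sm\ov\Sg)$ is a limit of functions $u_n\in\cC$. Along a subsequence $[u_n]_\Sg\to[u]_\Sg$ almost everywhere, and Fatou's lemma gives \eqref{eq:main} for $u$.

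\smallskip\noindent
(ii) If $\partial\Sg$ is empty, both distances are infinite and there is nothing to prove. Otherwise, decrease $c_-$ so that the lower bound in \eqref{eq:dset} for $F=\G\sm\Sg$ holds for all $R\le\operatorname{diam}\G$. Given $x\in\Sg$, put $R:=\wt\rho_\Sg(x)$ and pick $x_\star\in\partial\Sg\subset F$ with $|x-x_\star|=R$. Since $|x-y|<2R$ for $y\in\cB_R(x_\star)$,
\[
 \int_{F}\frac{\dd\sigma(y)}{|x-y|^d}\ge\frac{c_-R^{d-1}}{(2R)^d}
 =\frac{2^{-d}c_-}{\wt\rho_\Sg(x)}\ge\frac{2^{-d}c_-}{\rho_\Sg(x)}.\qedhere
\]
\end{proof}

\section{Generalizations to unbounded cuts and to the intrinsic Sobolev space}\label{sec:gen}

When one chart covers $\G$, the small loops suffice and the constant does not depend on the cut.

\begin{prop}
Let $\G$ be the graph of a Lipschitz function $\varphi\colon\dR^{d-1}\to\dR$, $d\ge2$, let $\Omg_\pm$ be the domains above and below it, and let $\Sg$ be any relatively open subset of $\G$. With $w$, $\omega$, $L$ and $H^1(\dR^d\sm\ov\Sg)$ defined as before,
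\[
 \int_{\dR^d}|\nabla u|^2\dd x\ge\frac1{100\,\omega L^4}\int_\Sg w\,|[u]_\Sg|^2\dd\sigma,
 \qquad\forall\,u\in H^1(\dR^d\sm\ov\Sg).
\]
\end{prop}

\begin{proof}
The proof of Lemma~\ref{lem}\,(i) applies with $r=\infty$ and $V=\G$. Fatou's lemma extends the estimate from $\cC$ to its closure.
\end{proof}

If moreover $\sigma(\cB_R(y)\cap(\G\sm\ov\Sg))\ge c_-R^{d-1}$ for all $y\in\partial\Sg$ and $R>0$, the last computation of Section~\ref{sec:proof} gives $w\ge2^{-d}c_-\wt\rho_\Sg^{\,-1}$. For conical cuts, an inequality with this weight was derived in \cite[Thm.~6.1]{DJL21} by a dyadic decomposition.

\begin{remark}
The proofs also apply if $H^1(\dR^d\sm\ov\Sg)$ is defined through weak derivatives on the open set $\dR^d\sm\ov\Sg$. In this space, the elements that are smooth on $\dR^d\sm\ov\Sg$ are dense \cite{MS64}. In each chart, their two traces are almost everywhere the limits in the directions $\pm e$. All our loops leave and reach the cut parallel to $e$. Hence \eqref{eq:loop} holds for them, with $g=|\nabla u|$, at almost every point of $\Sg$, and this is all that the proofs use.
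\end{remark}

\end{document}
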